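\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\parskip=\medskipamount
\allowdisplaybreaks[1]

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ord}{ord}

\title{Poles of the Jacobi parameters of convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jacobi parameters $\beta_n(t),\gamma_n(t)$ of a convolution semigroup are rational functions of $t$. Anshelevich and M{\l}otkowski proved that they are all polynomials only in the Meixner class. We show that outside this class the number of poles of $\gamma_n$ tends to infinity, and exceeds $n/4$ infinitely often. Moreover, at most one $\gamma_n$ is a polynomial, apart from an initial segment on which the moments are of Meixner type. For the free and two-state free convolutions, we show that outside the corresponding Meixner classes $\gamma_n$ has at least $(n-1)/2$ poles infinitely often. None of these results assumes anything about $\beta_n$.
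\end{abstract}

\maketitle

\section{Introduction.}

Let $\mu$ be a probability measure on $\mf R$ with finite moments, other than a point mass. The monic orthogonal polynomials of its convolution powers $\mu^{\ast t}$ satisfy a recursion
\[
xP_n=P_{n+1}+\beta_n(t)P_n+\gamma_{n-1}(t)P_{n-1},
\]
whose coefficients, the Jacobi parameters, are rational functions of $t$. For the exponential distribution they have no poles:
\[
\beta_n(t)=2n+t,\qquad \gamma_n(t)=(n+1)(n+t).
\]
For a symmetric measure with variance one and cumulants $r_k$, however, we already have
\[
\gamma_2(t)=3t+3r_4+\frac{r_6-4r_4^2}{2t+r_4}.
\]
Anshelevich and M{\l}otkowski \cite[Corollary~4]{AM} proved that if every $\beta_n$ and every $\gamma_n$ is a polynomial, then $\mu$ belongs to the Meixner class \cite{Mei}. In other words, for any other measure some Jacobi parameter has a pole. This leaves room for semigroups with only a few poles, for instance with recursion coefficients given by a rational formula in $n$ and $t$, in the manner of the Jacobi and Hahn polynomials.

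We show that no such semigroups exist. Write $p(f)$ for the number of poles in $\mf C$, with multiplicity, of a rational function $f(t)$. Theorem~\ref{Thm:Classical} states that
\[
\text{either $\mu$ is a Meixner distribution, or}\quad \lim_{n\to\infty}p(\gamma_n)=\infty .
\]
So the hypothesis of \cite{AM} can be weakened in three ways at once: the $\beta_n$ can be ignored, any infinite set of indices is enough, and any bounded number of poles can be allowed. In the second alternative we also have $p(\gamma_n)>n/4$ infinitely often. There is a finite version as well: if just two parameters $\gamma_n$ and $\gamma_{n'}$, $n<n'$, are polynomials, then the first $2n+2$ moments are of Meixner type.

The proof in \cite{AM} is an induction on $n$ which uses every parameter in turn. Our starting point is the Toda chain. Its connection with orthogonal polynomials is classical \cite{VA}, and Nakamura and Zhedanov \cite{NZ} identified its solutions with separated variables with the Meixner class. An auxiliary polynomial, of the kind used in transcendence theory, shows that if there are few poles then $\gamma_n(t)$ is jointly rational in $n$ and $t$. We then study the curves along which it has zeros or poles. Near each curve, either the poles are compensated by neighboring zeros, as in singularity confinement \cite{GRP}, or the Jacobi matrix is a Darboux transform of its mirror image. We show that the second possibility is incompatible with the semigroup property. An expansion at $t=\infty$ shows that the first forces $\mu$ to be Meixner.

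The paper \cite{AM} also characterizes the free Meixner and two-state free Meixner classes by polynomiality of all Jacobi parameters. In Theorem~\ref{Thm:Free} we reach the same conclusions assuming only that $p(\gamma_n)\le n/2-1$ for large $n$. Here we start from the description of once-stripped semigroups due to Anshelevich \cite{Ans}, and iterate the stripping. The questions which we leave open are listed in Remarks~\ref{Remark:Classical} and~\ref{Remark:Free}.

\section{Background.}

\subsection{Jacobi parameters.}
\label{Subsec:Jacobi}
Let $L$ be a unital linear functional on polynomials in $x$, whose moments $s_k=L(x^k)$ lie in $\mf C[t]$. Suppose that none of the Hankel determinants $D_N=\det(s_{i+j})_{0\le i,j<N}$ is the zero polynomial. Then $L$ has monic orthogonal polynomials $P_n$ and Jacobi parameters $\beta_n,\gamma_n$ over the field $\mf C(t)$, and \cite{Chi}
\begin{equation}
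\label{Hankel}
h_n:=L(P_n^2)=\gamma_0\cdots\gamma_{n-1},\qquad D_N=\prod_{n=0}^{N-2}\gamma_n^{\,N-1-n}.
\end{equation}
Every pole of $\beta_n$ is a zero of $D_nD_{n+1}$, and hence of one of $\gamma_0,\dots,\gamma_{n-1}$. For a semigroup $\{\mu_t\}$, each of these rational functions gives the usual Jacobi parameter of $\mu_t$ at all large integers $t$. We write $v_a$ for the order of vanishing at $t=a$.

We will use Kronecker's theorem. If $D_N(a)=0$ for all large $N$, then the infinite Hankel matrix at $t=a$ has some finite rank $r$, we have $D_r(a)\neq0$, and $\sum_k s_k(a)\theta^k/k!$ solves a linear differential equation of order $r$ with constant coefficients. We then say that $a$ \emph{has rank} $r$. In this case $v_a(D_N)\ge N-r$.

\subsection{Meixner functionals.}
\label{Subsec:Meixner}
Let $C(\theta)=\sum_k r_k\theta^k/k!$ be the formal cumulant series of $\mu$. The functional $L$ of the semigroup $\mu^{\ast t}$ is given by $L(e^{\theta x})=e^{tC(\theta)}$. Affine changes of $\mu$ do not affect the poles of the Jacobi parameters, so for the classical convolution we assume $r_1=0$ and $r_2=1$.

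Put $b=r_3$ and $c=(r_4-r_3^2)/2$. The \emph{Meixner functional} $L^0$ with Jacobi parameters
\[
\beta_n^0=bn,\qquad\gamma_n^0=(n+1)(t+cn)
\]
has the same first four moments as $L$. It need not be positive. It satisfies $L^0(e^{\theta x})=e^{tC^0(\theta)}$ for a series $C^0$, and its monic orthogonal polynomials $S_n$ have the generating function \cite{Mei}
\begin{equation}
\label{Sheffer}
\sum_{n\ge0}S_n\frac{u^n}{n!}=e^{x\vartheta(u)-tC^0(\vartheta(u))},\qquad \vartheta(u)=u-\frac b2u^2+\cdots,
\end{equation}
where $\vartheta$ is the compositional inverse of $(C^0)'$. We put $h_n^0=L^0(S_n^2)$.

The measure $\mu$ is a Meixner distribution exactly when $C=C^0$. Otherwise we write
\begin{equation}
\label{Deviation}
\delta(\theta)=C(\theta)-C^0(\theta)=\sum_{k\ge m}\delta_k\frac{\theta^k}{k!},\qquad\delta_m\ne0 .
\end{equation}
Thus $m\ge5$ is the order of the first moment of $\mu$ which is not of Meixner type.

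\subsection{The Toda chain.}
The following lemma does not use positivity.

\begin{Lemma}
\label{Lemma:Toda}
For the classical convolution, the expansions at $t=\infty$ have the form
\[
\gamma_n=(n+1)t\Bigl(1+\sum_{k\ge1}g_k(n)t^{-k}\Bigr),\qquad \beta_n=bn+\sum_{k\ge1}f_k(n)t^{-k}.
\]
Here $g_k$ and $f_k$ are polynomials in $n$ and the cumulants, with $\deg_n g_k\le k$ and $\deg_n f_k\le k+1$.
\end{Lemma}

\begin{proof}
The Jacobi parameters of the tilted functional $f\mapsto e^{-tC(\theta)}L(e^{\theta x}f)$ satisfy the Toda equations \cite{NZ,VA}
\[
\beta_n'=\gamma_n-\gamma_{n-1},\qquad(\log\gamma_n)'=\beta_{n+1}-\beta_n,
\]
where the prime denotes $d/d\theta$, $\gamma_{-1}=0$, and $\beta_0=tC'$. Hence $\gamma_0=tC''$ and
\[
\gamma_{n+1}-2\gamma_n+\gamma_{n-1}=(\log\gamma_n)''.
\]
By induction on $n$, $\gamma_n=(n+1)tC''\bigl(1+\sum_k g_k(n,\theta)t^{-k}\bigr)$. Suppose that $g_i$ is a polynomial in $n$ of degree at most $i$ for all $i<k$. Comparing coefficients of $t^{1-k}$, we see that the second difference of $(n+1)g_k$ is a polynomial of degree at most $k-1$. So $(n+1)g_k$ is a polynomial of degree at most $k+1$ which vanishes at $n=-1$. Finally, $\beta_n=tC'+\sum_{i<n}(\log\gamma_i)'$. Now set $\theta=0$.
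\end{proof}

\section{A local estimate.}

The next lemma is the reason why no hypothesis on $\beta_n$ will be needed.

\begin{Lemma}
\label{Lemma:Local}
Let $L$ be as in Section~\ref{Subsec:Jacobi}, let $a\in\mf C$, and put $v=v_a$.
\begin{enumerate}
\item[(a)] If $v(\gamma_n)\ge0$ for all large $n$, then $v(\beta_n)\ge0$ for all large $n$.
\item[(b)] If $\sum_n|v(\gamma_n)|\le K$, then there is $K'$, depending only on $K$, such that
\[
\sum_n\max(0,-v(\beta_n))\le K',\qquad v\bigl(L(x^kP_n^2)/h_n\bigr)\ge-K'\quad(k,n\ge0).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For $f\in\mf C(t)$ put $|f|=4^{-v(f)}$. Fix $\rho>1$. On Laurent series in $1/z$ with bounded coefficients, the Gauss norm $\|\sum f_kz^k\|=\max|f_k|\rho^k$ is ultrametric and multiplicative. The series
\[
H_n=\sum_{k\ge0}L(x^kP_n)z^{-k-1}=h_nz^{-n-1}+\cdots
\]
satisfy $(z-\beta_n)H_n=H_{n+1}+\gamma_{n-1}H_{n-1}$, where in this proof $H_{-1}=\gamma_{-1}=h_{-1}=1$. Put
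\[
d_n=\max(\rho,|\beta_n|),\qquad B_n=\prod_{0\le i<n}\max(1,|\beta_i|),\qquad Q_n=\frac{\rho^{n+1}\|H_n\|}{|h_n|}.
\]
Under either hypothesis $C_0=\prod_i\max(1,|\gamma_i|)$ is finite. The coefficients of $P_n$, and so those of $H_n$, are bounded by $C_0B_n$. Thus $Q_{-1}=1$ and
\begin{equation}
\label{Q-bounds}
1\le Q_n\le C_0B_n/|h_n|.
\end{equation}

Call $n$ \emph{rising} if $\|H_{n+1}\|\ge d_n\|H_n\|$, and \emph{falling} otherwise. The recursion gives two facts. If $n$ is falling, then $d_n\|H_n\|=|\gamma_{n-1}|\,\|H_{n-1}\|$, that is,
\begin{equation}
\label{Falling}
Q_n=Q_{n-1}\,\rho/d_n .
\end{equation}
If $n$ is rising and $|\gamma_n|<\rho^2$, then $n+1$ is rising. Moreover, if $n,\dots,q-1$ are all rising, then $\|H_q\|\ge\|H_n\|B_q/B_n$, so that \eqref{Q-bounds} gives
\begin{equation}
\label{Rising}
\rho^{q-n}\le C_0B_n/|h_n|.
\end{equation}

Suppose that $|\gamma_n|<\rho^2$ for all $n\ge N$. By \eqref{Rising} there is no infinite run of rising indices. So every $n\ge N$ is falling, and
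\[
\prod_{n\ge N}(d_n/\rho)\le Q_{N-1}.
\]
Taking $\rho=2$ proves (a). In case (b), taking $N=0$ and $\rho=2^{K+1}$ shows that $|\beta_n|\le2^{K+1}$ for all $n$.

To finish (b), take $\rho=2$ and note that $C_0/|h_n|\le16^K$. An interval $[l,q)$ on which $|\gamma_i|=1$ consists of a falling part $[l,n)$ followed by a rising part $[n,q)$. Since $d_i/2\ge\max(1,|\beta_i|)^{1/2}$, formulas \eqref{Q-bounds}--\eqref{Rising} give
\[
(B_n/B_l)^{1/2}\le Q_{l-1}\le16^KB_l,\qquad B_q/B_n\le2^{(K+1)(q-n)}\le(16^KB_n)^{K+1}.
\]
So $B_{q+1}$ is bounded in terms of $K$ and $B_l$. At most $K$ indices have $|\gamma_i|\ne1$, and therefore $\sup_nB_n$ is bounded in terms of $K$. Both assertions follow.
\end{proof}

\section{The classical convolution.}

\begin{Thm}
\label{Thm:Classical}
Let $\mu$ be a probability measure with finite moments which is neither a point mass nor a Meixner distribution. Let $\beta_n,\gamma_n$ be the Jacobi parameters of $\mu^{\ast t}$, and let $m$ be as in \eqref{Deviation}.
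\begin{enumerate}
\item[(a)] There are infinitely many $q\in\mf N$ such that fewer than $4q$ indices $n$ satisfy $p(\gamma_n)\le q$. In particular $p(\gamma_n)\to\infty$, and $p(\gamma_n)>n/4$ for infinitely many $n$.
\item[(b)] If $2n+2<m$, then $\gamma_n$ is affine in $t$. Among the indices with $2n+2\ge m$, there is at most one for which $\gamma_n$ is a polynomial. If there is one, then $m$ is odd and $n\ge m-2$.
\item[(c)] If some odd central moment of $\mu$ is nonzero, then only finitely many $\beta_n$ are polynomials.
\end{enumerate}
\end{Thm}

\begin{Cor}
A probability measure with finite moments and nonzero variance is a Meixner distribution if and only if $p(\gamma_n)$ is bounded along some infinite set of indices.
\end{Cor}

\begin{Remark}
\label{Remark:Classical}
No finite set of indices can replace the infinite one, since $\beta_n$ and $\gamma_n$ depend only on the first $2n+2$ moments. The hypothesis in (c) is necessary, since otherwise $\beta_n=r_1t$ for all $n$. We do not know whether the exceptional index in (b) ever occurs. We also do not know the slowest possible growth in (a); the obvious upper bound is $p(\gamma_n)\le2\deg D_{n+1}=n(n+1)$.
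\end{Remark}

We prove (b) and (c) first, because part of that computation is needed for (a).

\subsection{Expansion around the Meixner functional.}
Put $j=m-2\ge3$ and $\eps=t^{-1/2}$. All expansions are at $t=\infty$, for fixed indices. By \eqref{Sheffer},
\begin{equation}
\label{Gram}
\sum_{i,k}L(S_iS_k)\frac{u^iv^k}{i!\,k!}=e^{t\delta(\vartheta(u)+\vartheta(v))}\sum_nh_n^0\frac{(uv)^n}{n!^2}.
\end{equation}
We have $t\delta(\vartheta(\eps u)+\vartheta(\eps v))=\eps^jX+\eps^{j+1}Y+O(\eps^{j+2})$, where
\begin{equation}
\label{XY}
X=\delta_m\frac{(u+v)^m}{m!},\qquad
Y=\sum_{l+q=m+1}\Bigl(\delta_{m+1}-b\delta_m\Bigl[\binom l2+\binom q2\Bigr]\Bigr)\frac{u^lv^q}{l!\,q!}.
\end{equation}
For a polynomial $Z(u,v)$, let $\wh Z_{ik}$ be $\sqrt{i!\,k!}$ times the coefficient of $u^iv^k$ in $Ze^{uv}$. Let $M_{ik}=L(S_iS_k)/\sqrt{h_i^0h_k^0}$, and let $A$ and $B$ be the parts of the matrix $M$ which are linear and quadratic in $\delta$. Since $h_n^0=n!\,t^n(1+O(\eps^2))$, formula \eqref{Gram} gives $M=I+A+B+O(\eps^{3j})$ and
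\[
A=\eps^j\wh X+\eps^{j+1}\wh Y+O(\eps^{j+2}),\qquad B=\tfrac12\eps^{2j}\wh{X^2}+O(\eps^{2j+1}).
\]
It also shows that
\begin{equation}
\label{Divisible}
A_{ik}\sqrt{h_i^0h_k^0}\ \text{ is a polynomial divisible by }t.
\end{equation}

\begin{Prop}
\label{Prop:Rigidity}
Write $\log(\gamma_n/\gamma_n^0)=\sum_{k\ge1}e_k(n)t^{-k}$. Then $e_1=0$, and the first nonzero polynomial $e_k$ has degree at least $k-1$. Moreover, Theorem~\ref{Thm:Classical}(b) holds.
\end{Prop}

\begin{proof}
The quotient $h_n/h_n^0$ is a Schur complement in $M$, and equals
\[
1+A_{nn}+B_{nn}-\sum_{i<n}A_{ni}^2+O(\eps^{3j}).
\]
Only integer powers of $t$ occur in $h_n/h_n^0$ and in $A_{nn}$. Therefore
\[
\log\frac{h_n}{h_n^0}=A_{nn}+\frac{t^{-j}}2\Bigl((\wh{X^2})_{nn}-(\wh X_{nn})^2-2\sum_{i<n}(\wh X_{ni})^2\Bigr)+O(t^{-j-1}).
\]
Let $(n)_k$ denote the falling factorial. Up to the common factor $(\delta_m/m!)^2$, the entry $(\wh{X^2})_{nn}$ is $\binom{2m}m(n)_m$. The nonzero entries $\wh X_{ni}$ with $i\le n$ have $i=n-m+2q$, where $0\le q\le m/2$. Up to the same factor, their squares are
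\[
\binom mq^2(n)_{m-q}(n-m+2q)_q=\binom mq^2\sum_{l=0}^q\binom ql^2l!\,(n)_{m-l},
\]
by Vandermonde's identity. The terms with $l=0$ cancel $\binom{2m}m(n)_m$, and all the other terms have the same sign. Taking differences in $n$, we obtain
\begin{equation}
\label{Second-order}
\log\frac{\gamma_n}{\gamma_n^0}=A_{n+1,n+1}-A_{nn}-t^{-j}\sum_{i=n_*}^{j}c_i\binom ni+O(t^{-j-1}),
\end{equation}
with constants $c_i>0$ and $n_*=\lceil m/2\rceil-1\le j-1$. The right side is $O(t^{-3/2})$. So $e_1=0$, and $\gamma_n$ is a polynomial only if $\gamma_n=\gamma_n^0$. This equality holds for $2n+2<m$, that is, for $n<n_*$.

Write $A_{nn}=\sum_k a_k(n)t^{-k}$. This is the derivative at $\eta=0$ of $\log h_n$ for the cumulant series $C^0+\eta\delta$. By Lemma~\ref{Lemma:Toda}, $a_k$ is therefore a polynomial of degree at most $k+1$. Let $k$ be the least index with $a_k\neq0$, or $k=\infty$ if there is none. By \eqref{Divisible}, $A_{nn}=0$ for $0\le n\le k$. So for finite $k$ we have $a_k(n)=\lambda\binom n{k+1}$ with $\lambda\ne0$.

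Suppose that $k<j$. This always holds for even $m$, where $k=j/2$. The first nonzero coefficient in \eqref{Second-order} is $e_k(n)=\lambda\binom nk$, so $\gamma_n\ne\gamma_n^0$ for $n\ge k$. For $n_*\le n<k$, the two terms involving $A$ vanish, and the coefficient of $t^{-j}$ is negative. So in this case there is no exceptional index.

Suppose that $k\ge j$. The first nonzero coefficient is then
\[
e_j(n)=\lambda'\binom nj-\sum_{i=n_*}^{j-1}c_i\binom ni,\qquad\lambda'\in\mf R,
\]
which has degree at least $j-1$. It is negative for $n_*\le n<j$. For $n\ge j$, the quotient $e_j(n)/\binom nj$ is strictly increasing, and so vanishes at most once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Classical}(c)]
Suppose that infinitely many $\beta_n$ are polynomials. Then all $f_k$ in Lemma~\ref{Lemma:Toda} vanish, so $\beta_n=bn$ for every $n$. Since some odd moment is nonzero, $b\ne0$. The polynomials $P_{n+1}$ and $S_{n+1}$ have the same coefficient of $x^n$, so $S_n$ does not occur in the expansion of $P_{n+1}$ in the basis $\{S_i\}$. Solving the orthogonality equations for that coefficient gives
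\begin{equation}
\label{Subleading}
A_{n,n+1}+B_{n,n+1}-\sum_{i\le n}A_{ni}A_{i,n+1}=O(\eps^{3j}).
\end{equation}
Thus $A_{n,n+1}=O(t^{-j})$, and $\wh X_{n,n+1}=\wh Y_{n,n+1}=0$ for all $n$. It follows that $m$ is even, so $m\ge6$, and that the coefficients in \eqref{XY} with $|l-q|=1$ vanish. Hence
\[
Y=-b\delta_m\sum_{l+q=m+1}\frac{(l-q)^2-1}4\,\frac{u^lv^q}{l!\,q!}.
\]
Now take $n=j$. Then $A_{n,n+1}=0$ by \eqref{Divisible}, and $B_{n,n+1}=0$ because $2n+1<2m$. The coefficient of $\eps^{2j+1}$ in \eqref{Subleading} gives
\[
\sum_{i\le n}\bigl(\wh X_{ni}\wh Y_{i,n+1}+\wh Y_{ni}\wh X_{i,n+1}\bigr)=0.
\]
Every nonzero term has the sign of $-b$. The term $\wh X_{n,n-2}\wh Y_{n-2,n+1}$ is nonzero, since $2n-2\ge m$. This is a contradiction.
\end{proof}

\subsection{Rationality in two variables.}

\begin{Lemma}
\label{Lemma:Rational}
Let $\Gamma\in\mf C[[x,y]]$. Suppose that for every integer $n\ge0$, the series $t\,\Gamma(n/t,1/t)$ is the expansion of a rational function $\Gamma_n(t)$. If, for all large $q$, at least $4q$ indices satisfy $p(\Gamma_n)\le q$, then $\Gamma$ is rational.
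\end{Lemma}

\begin{proof}
Take $d$ large. There are fewer than $(d+1)(d+2)$ monomials in $x,y$ of degree less than $7d/5$. So we can find polynomials $U,V$ of degree at most $d$, not both zero, such that $Z=U\Gamma-V$ vanishes at the origin to order at least $7d/5$. It suffices to show that $Z=0$.

Otherwise, let $Z_N$ be its lowest homogeneous part, of degree $N\ge7d/5$, and put $q=N-d-2$. If $p(\Gamma_n)\le q$, then $\Gamma(ny,y)$ is a quotient of polynomials in $y$ of degree at most $q+1$. So $Z(ny,y)$ has a numerator of degree less than $N$ which vanishes to order $N$. Hence $Z(ny,y)=0$, and $Z_N(n,1)=0$. This can happen for at most $N$ values of $n$, whereas $4q\ge8N/7-8>N$.
\end{proof}

\emph{For the rest of this section we assume that Theorem~\ref{Thm:Classical}(a) fails.} By Lemmas~\ref{Lemma:Toda} and~\ref{Lemma:Rational}, $\gamma_n/((n+1)t)$ is a rational power series in $n/t$ and $1/t$, with constant term $1$. In lowest terms, the numerator and denominator of such a series do not vanish at the origin. Hence $\gamma_n(t)=\gamma(n,t)$, where
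\begin{equation}
\label{Factorization}
\gamma(n,t)=(n+1)\prod_FF(n,t)^{\nu_F},\qquad\sum_F\nu_F\deg F=1 .
\end{equation}
The product is finite, and each $F\in\mf C[n,t]$ is irreducible and monic in $t$, with total degree equal to its degree in $t$. The factors which do not involve $n$ have the form $t-a$, with $a$ in a finite set $\Sigma$. We call the other factors, and their shifts $F(n-i,t)$ for $i\in\mf Z$, \emph{moving}.

A moving factor is nonzero on every line $t=a$, except at no more than $\deg F$ points. So $\sum_n|v_a(\gamma_n)|$ is bounded uniformly in $a\notin\Sigma$, and Lemma~\ref{Lemma:Local}(b) applies to all these $a$ with the same $K'$. For $a\in\Sigma$ we have $v_a(\gamma_n)=\nu_{t-a}$ for large $n$. Since the $D_N$ are polynomials, \eqref{Hankel} forces $\nu_{t-a}>0$, and Lemma~\ref{Lemma:Local}(a) applies.

Thus each $a\in\mf C$ contributes a uniformly bounded amount to $\sum_{n<N}p(\beta_n)$. Only the $O(N)$ zeros of $\gamma_0,\dots,\gamma_N$ contribute at all. So $p(\beta_n)$ is bounded along an infinite set. By Lemmas~\ref{Lemma:Toda} and~\ref{Lemma:Rational}, $\beta_n(t)=\beta(n,t)$ is also a rational function of two variables, with denominator monic in $t$.

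\subsection{A reflection principle.}
Let $\Omega$ be an algebraic closure of $\mf C(t)$, and regard $\gamma$ as an element of $\Omega(n)$. For $\xi\in\Omega$ put
\[
E(\xi)=\sum_{i\in\mf Z}\ord_{n=\xi+i}\gamma,\qquad E_1(\xi)=\sum_{i\in\mf Z}i\,\ord_{n=\xi+i}\gamma .
\]
Then $E$ is a finitely supported function on $\Omega/\mf Z$. The factor $n+1$ gives $E(0)=1$. All other classes in the support consist of roots of moving factors, and these roots are not constant. If $\xi$ is a root of $F$, then $\ord_{n=\xi+i}\gamma$ is the exponent of $F(n-i,t)$ in \eqref{Factorization}.

\begin{Lemma}
\label{Lemma:Reflection}
Let $\xi$ be a root of a moving factor $F$.
\begin{enumerate}
\item[(a)] If $E(\xi)=0$, then $E_1(\xi)=0$.
\item[(b)] If $E(\xi)<0$, then $E(\xi+\zeta)=E(\xi-\zeta)$ for all $\zeta\in\Omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We work over $\Omega((s))$. ``Integral'' means having coefficients in $\Omega[[s]]$, and a bar denotes reduction modulo $s$. For $i\in\mf Z$ put
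\[
b_i=\beta(\xi+i+s,t),\qquad c_i=\gamma(\xi+i+s,t).
\]
After shifting $\xi$ by an integer, we may choose $\ell$ so that $b_i$ is integral and $c_i$ is a unit whenever $i\notin[0,\ell-2]$. Define a two-sided Jacobi matrix by
\[
(J\psi)_i=\psi_{i+1}+b_i\psi_i+c_{i-1}\psi_{i-1}.
\]
Let $\mc B$ be the ring of Laurent series in $1/z$ which become integral after multiplication by a power of $s$.

\emph{Step 1: the series $g=\sum_k(J^k)_{00}z^{-k-1}$ lies in $\mc B$.}
The entry $(J^k)_{00}$ is the value at $n=\xi+s$ of a rational function of $(n,t)$, which equals $L(x^kP_n^2)/h_n$ at the integers $n\ge k$. Suppose that this function has a pole of order $e>0$ along $F$. Its numerator has only finitely many common zeros with $F$. So for a large integer $n$, it has a pole of order at least $e$ at every root of $F(n,\cdot)$, and these roots are outside $\Sigma$. Hence $e\le K'$.

\emph{Step 2: an integral Wronskian.}
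Define solutions $\psi^\pm$ of $J\psi=z\psi$ by $\psi_0^-=\psi_{\ell-1}^+=1$ and the formal continued fractions
\[
\frac{\psi^-_{i-1}}{\psi^-_i}=\cfrac1{z-b_{i-1}-\cfrac{c_{i-2}}{z-b_{i-2}-\cdots}},\qquad
\frac{\psi^+_{i+1}}{\psi^+_i}=\cfrac{c_i}{z-b_{i+1}-\cfrac{c_{i+1}}{z-b_{i+2}-\cdots}}.
\]
For $i\ge0$, both $\psi^-_{-i}$ and $\psi^+_{\ell-1+i}$ are integral, with leading term a unit times $z^{-i}$. A solution with two consecutive entries in $\mc B$ has all its entries in $\mc B$; this applies to $\psi^\pm$.

Splitting lattice paths at their returns to $0$, as in \cite{Fla}, gives
\[
1/g=z-b_0-c_{-1}\psi^-_{-1}-\psi_1^+/\psi_0^+=\psi_1^--\psi_1^+/\psi_0^+ .
\]
So the solution $\phi=g\psi^+/\psi_0^+$ has $\phi_0=g$ and $\phi_1=g\psi_1^--1$, and its entries lie in $\mc B$. The Wronskian $\psi^-_{i+1}\phi_i-\psi^-_i\phi_{i+1}$ equals $c_0\cdots c_{i-1}$. Taking $i=\ell-1$, we see that
\[
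w:=\psi^-_\ell-\psi^-_{\ell-1}\psi^+_\ell=z^\ell+\cdots
\]
is invertible in $\mc B$. By Gauss's lemma, the least order in $s$ of a coefficient is additive under multiplication in $\mc B$. It is at most $0$ for both $w$ and $1/w$, since their leading coefficients are $1$. So $w$ is integral.

\emph{Step 3: the transfer matrix.}
Let $T(z)$ be the polynomial matrix which sends $(\psi_0,\psi_{-1})$ to $(\psi_\ell,\psi_{\ell-1})$ for every solution $\psi$. Its determinant $c_{-1}\cdots c_{\ell-2}$ has order $E(\xi)$ in $s$.

Suppose that $T$ is integral, so that $E(\xi)\ge0$. If $E(\xi)=0$, the two monic polynomials in the first column of $T$ have coprime reductions. Their resultant, which by the recursion is $\pm\prod_{i=0}^{\ell-2}c_i^{\,i+1}$, is therefore a unit. This says that $E_1(\xi)=0$.

From now on suppose that $T=s^{-e}T_1$, with $e>0$, $T_1$ integral and $\overline{T}_1\ne0$. Let $(\chi_1,\chi_0)$ be the image of $(1,\overline\psi{}^-_{-1})$ under $\overline T_1$. Since $s^ew$ reduces to zero,
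\[
\chi_1=\chi_0\,\overline\psi{}^+_\ell .
\]
The series $\overline\psi{}^-_{-1}$ and $\overline\psi{}^+_\ell$ are nonterminating continued fractions, so neither belongs to $\Omega(z)$. The first fact gives $(\chi_1,\chi_0)\neq0$, whence $\chi_0\ne0$. The second then gives $\det\overline T_1\ne0$. Thus $E(\xi)=-2e<0$. This proves (a), and it remains to prove the symmetry in the present case.

\emph{Step 4: a Darboux transformation.}
For $i\ge0$ put
\[
\chi_i=\chi_0\,\overline\psi{}^+_{\ell-1+i},\qquad\omega_i=\overline c_{-1}\cdots\overline c_{-i}\,\overline\psi{}^-_{-i}.
\]
For $i\ge1$ these satisfy
\begin{align*}
z\chi_i&=\chi_{i+1}+\beta^+(i)\chi_i+\gamma^+(i)\chi_{i-1},&\gamma^+(i)&=\gamma(\xi+\ell-2+i,t),\\
z\omega_i&=\omega_{i+1}+\beta^-(i)\omega_i+\gamma^-(i)\omega_{i-1},&\gamma^-(i)&=\gamma(\xi-i,t),
\end{align*}
where $\beta^\pm$ are also rational functions of $i$. Let $V_i$ be the $\Omega$-span of $\Omega[z]$ and $\omega_1,\dots,\omega_i$. Then $zV_i\subset V_{i+1}$. Since $\chi_0,\chi_1\in\Omega[z]+\Omega[z]\omega_1$, there is $d$ such that $\chi_i\in V_{i+d}$ for all $i$. In the variable $z$, the series $\omega_i$ has degree $-i$, and $\chi_i$ has degree $-i-q$ for a fixed integer $q$. So for large $i$,
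\[
\chi_i=\sum_{k=q}^dw_k(i)\,\omega_{i+k},\qquad w_k(i)\in\Omega,\quad w_q(i)\ne0 .
\]
Put $w_k=0$ for all other $k$. Comparing the coefficients of $\omega_{i+k+1}$ in $z\chi_i$ gives
\begin{equation}
\label{Intertwining}
\begin{split}
w_k(i+1)-w_k(i)={}&\bigl(\beta^-(i+k+1)-\beta^+(i)\bigr)w_{k+1}(i)\\
&+\gamma^-(i+k+2)w_{k+2}(i)-\gamma^+(i)w_{k+2}(i-1).
\end{split}
\end{equation}
In particular, for $k=q-2$,
\begin{equation}
\label{Lowest}
\gamma^-(i+q)w_q(i)=\gamma^+(i)w_q(i-1).
\end{equation}

Identify sequences which agree for large $i$. They form a vector space over $\Omega(i)$; let $U_k$ be the subspace spanned by $w_k,\dots,w_d$. By \eqref{Intertwining} and descending induction, $U_k$ is stable under $i\mapsto i\pm1$, and $w_k$ is invariant under these shifts modulo $U_{k+1}$. Take the largest $k$ with $w_q\in U_k$. Then $w_k\notin U_{k+1}$, and $w_q\equiv f(i)w_k$ modulo $U_{k+1}$ for some nonzero $f\in\Omega(i)$. Now \eqref{Lowest} gives
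\[
\gamma^+(i)/\gamma^-(i+q)=f(i)/f(i-1).
\]
So $\gamma^+$ and $\gamma^-$ have the same total order on each coset $\zeta+\mf Z$, which is assertion (b).
\end{proof}

Jacobi polynomials do exhibit such a symmetry. We exclude it by using the semigroup property.

\begin{Prop}
\label{Prop:Nonnegative}
$E(\xi)\ge0$ for all $\xi\in\Omega$.
\end{Prop}

\begin{proof}
Let $\Xi$ be a set of representatives of the nonconstant classes on which $E\ne0$. Suppose that $E(\xi_0)<0$ for some $\xi_0\in\Xi$. If also $E(\xi)<0$, then by Lemma~\ref{Lemma:Reflection}, $E$ is invariant under translation by $2(\xi-\xi_0)$. Its support in $\Omega/\mf Z$ is finite and nonempty, so
\begin{equation}
\label{Negative}
E(\xi)<0\quad\Longrightarrow\quad\xi-\xi_0\in\mf Q .
\end{equation}

Take a compact Riemann surface on which $t$ and the roots of all moving factors are meromorphic. For a point $P$ of it, put $a=t(P)$ and
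\[
I(P)=\{\xi\in\Xi:\ \xi(P)\text{ is a positive integer}\}.
\]
A nonconstant function takes each value finitely often, so its integer values are as large in modulus as we wish once finitely many $P$ are discarded. Also, outside a finite set, $t-a$ and each $\xi-\xi(P)$ vanish simply at $P$. Factoring $\gamma$ into linear factors in $n$ and using \eqref{Hankel}, we find that for all but finitely many $P$,
\begin{equation}
\label{Profile}
v_a(D_N)=\sum_{\xi\in I(P)}E(\xi)\bigl(N-\xi(P)\bigr)_++O(1).
\end{equation}
Here and below, $O(1)$ is uniform in $P$ and $N$.

\emph{Step 1: for all but finitely many $P$ with $I(P)\ne\emptyset$, the point $a$ has finite rank.}
If $a$ does not have finite rank, then $v_a(D_N)=0$ for infinitely many $N$. By \eqref{Profile},
\[
\sum_{\xi\in I(P)}E(\xi)=0,\qquad\sum_{\xi\in I(P)}E(\xi)\xi(P)=O(1).
\]
Choose $\xi_1\in I(P)$ with $E(\xi_1)<0$, and put $n_1=\xi_1(P)$. The sum of the terms $E(\xi)(\xi(P)-n_1)$ over $I(P)$ is then $O(1)$. So is their sum over
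\[
I'=\{\xi\in\Xi\cup\{0\}:\ \xi(P)\in\mf Z\},
\]
because reflection in $\xi_1$ permutes these classes and preserves $E$. But every $\xi\in I'\setminus I(P)$ has $\xi(P)\le0$. For large $n_1$ it therefore has $E(\xi)>0$, by \eqref{Negative}. One of these elements is $0$, so the sum over $I'\setminus I(P)$ is at most $-n_1$. Hence $n_1$ is bounded, which leaves only finitely many $P$.

\emph{Step 2: the elements of $\Xi$ are affine in $t$.}
Fix a point $a_1\ne0$ of finite rank. The exponential polynomial $f_1=e^{a_1C}$ is not a pure exponential, since $r_2\ne0$. By Hadamard's theorem it has a zero $\theta_0$, say of order $d$. Put $t_0=a_1/d$. If $a\ne0$ has rank $r$, the entire function $f=e^{aC}$ satisfies $f'/f=(a/a_1)f_1'/f_1$. So it vanishes at $\theta_0$ to order $a/t_0$. It also solves a differential equation of order $r$ with constant coefficients. Therefore
\begin{equation}
\label{Rank}
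a/t_0\text{ is a positive integer, and }\ r>a/t_0 .
\end{equation}

Let $\xi\in\Xi$ be a root of $F$, and let $a(n)$ be a branch of $F(n,a)=0$ for large real $n$. By the degree condition on $F$, we have $a(n)=O(n)$. Its Puiseux expansion then shows that its second differences tend to zero. At large integers they lie in $t_0\mf Z$, by Step~1 and \eqref{Rank}, so they eventually vanish. As $F$ is irreducible, it is linear, and
\[
\xi=\frac1{\alpha_\xi}\cdot\frac t{t_0}+\text{constant},\qquad\alpha_\xi\in\{1,2,3,\dots\}.
\]
We call $1/\alpha_\xi$ the slope of $\xi$.

\emph{Step 3: the slopes.}
Take $P$ with $\xi_0(P)$ a large positive integer. Put $k=a/t_0$ and $N_0=\lfloor3k/4\rfloor$, and let $r>k$ be the rank of $a$. We have $v_a(D_r)=0$ and $v_a(D_N)\to\infty$, so $\sum_{\xi\in I(P)}E(\xi)\ge1$. If all slopes were at most $1/2$, then \eqref{Profile} would give
\[
v_a(D_{N_0})=(N_0-r)\sum_{\xi\in I(P)}E(\xi)+O(1)<0,
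\]
which is impossible for a polynomial. So the slope $1$ occurs.

By Lemma~\ref{Lemma:Reflection}, the set of slopes together with $0$ is symmetric about the slope of $\xi_0$. Its extreme points are $0$ and $1$, so $\xi_0$ has slope $1/2$. No slope lies in $(1/2,1)$, and hence none lies in $(0,1/2)$. Any other element of $\Xi$ with slope $1/2$ differs from $\xi_0$ by a non-integer constant, so it is not in $I(P)$. Now \eqref{Profile} gives
\[
v_a(D_{N_0})=E(\xi_0)\,k/4+O(1)<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Classical}(a)]
Group the factors in \eqref{Factorization} into orbits under $n\mapsto n+1$. Every orbit has a nonnegative total exponent, by Proposition~\ref{Prop:Nonnegative} and the inequality $\nu_{t-a}>0$. Since $\sum\nu_F\deg F=1$, one orbit of linear factors has total exponent $1$, and all the others have total exponent $0$. Lemma~\ref{Lemma:Reflection}(a) applies to the latter.

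If the distinguished orbit is a factor $t-a$, we extract this factor. If it is moving, with exponent $\nu_i$ at $F(n-i,t)$, we extract $F(n-i_0,t)$, where $i_0=\sum_i i\nu_i$. In both cases we obtain
\[
\gamma(n,t)=(n+1)(t+c'n+c'')\prod_F\prod_iF(n-i,t)^{\nu_{F,i}},\qquad\sum_i\nu_{F,i}=\sum_ii\nu_{F,i}=0 .
\]
The coefficient of $t^{-k}$ in $\log(F(n,t)/t^{\deg F})$ is a polynomial in $n$ of degree at most $k$. So in the logarithm of the double product, this coefficient has degree at most $k-2$, and it vanishes for $k=1$. Since $e_1=0$, it follows that $c'n+c''=cn$. The double product is therefore $\gamma_n/\gamma_n^0$, and $\deg e_k\le k-2$ for every $k$. This contradicts Proposition~\ref{Prop:Rigidity}, and proves the first assertion.

It follows that each set $\{n:p(\gamma_n)\le q\}$ is finite. It also follows that for infinitely many $q$ there is an $n<4q$ with $p(\gamma_n)>q$. These are the remaining assertions.
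\end{proof}

\section{The free and two-state free convolutions.}

Let $\wt\mu$ and $\mu$ be probability measures with finite moments, neither of them a point mass. In this section $r_k$ denotes the free cumulants of $\mu$, and $R_k$ the two-state free cumulants of the pair. The semigroup $(\wt\mu_t,\mu_t)=(\wt\mu,\mu)^{\boxplus_ct}$ is determined by the following relations between formal Cauchy transforms \cite{BLS,AM}:
\begin{equation}
\label{Transforms}
z=\frac1{G_{\mu_t}}+t\sum_{k\ge1}r_kG_{\mu_t}^{k-1}=\frac1{G_{\wt\mu_t}}+t\sum_{k\ge1}R_kG_{\mu_t}^{k-1}.
\end{equation}
For $\wt\mu=\mu$ this gives the free convolution powers $\mu^{\boxplus t}$.

A measure is \emph{free Meixner} if its Jacobi parameters are constant from index $1$ on. A pair is \emph{two-state free Meixner} if $\mu$ is free Meixner, and the Jacobi parameters of $\wt\mu$ take the same constant values from index $2$ on. Parameters after a vanishing $\gamma_n$ are disregarded. By \cite[Theorem~6]{AM}, a pair is of this form if and only if all Jacobi parameters of $\wt\mu_t$ are polynomials in $t$.

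\begin{Thm}
\label{Thm:Free}
Let $\beta_n,\gamma_n$ be the Jacobi parameters of $\wt\mu_t$.
\begin{enumerate}
\item[(a)] If $(\wt\mu,\mu)$ is not two-state free Meixner, then $p(\gamma_n)\ge(n-1)/2$ for infinitely many $n$. In particular, this holds for $\mu^{\boxplus t}$ whenever $\mu$ is not free Meixner.
\item[(b)] Let $\wt\mu=\mu$. If infinitely many $\beta_n$ and infinitely many $\gamma_n$ are polynomials, then $\mu$ is free Meixner.
\end{enumerate}
\end{Thm}

\begin{Remark}
\label{Remark:Free}
We do not know whether $p(\gamma_n)\to\infty$ along the whole sequence in (a). The analog of Theorem~\ref{Thm:Classical}(c) is false. Indeed, by \cite{Ans}, every $\rho$ with finite moments gives a centered free convolution semigroup whose once-stripped measures are $\rho\boxplus\sigma^{\boxplus t}$, with $\sigma$ the standard semicircular law. If $\rho$ is symmetric about $b\ne0$, the semigroup is not symmetric, yet $\beta_n=b$ for all $n\ge1$.
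\end{Remark}

\begin{proof}[Proof of Theorem~\ref{Thm:Free}]
Define the stripped transforms $G_n=z^{-1}+\cdots$ by $G_0=G_{\wt\mu_t}$ and
\[
1/G_n=z-\beta_n-\gamma_nG_{n+1}.
\]
By \eqref{Transforms}, $G_1=R_2^{-1}\sum_{k\ge2}R_kG_{\mu_t}^{k-1}$. Inverting this series gives, as in \cite{Ans},
\[
z=1/G_1+A(G_1)+tB(G_1),
\]
where $A,B\in\mf R[[u]]$ do not depend on $t$, and $B(u)=r_1+r_2u+\cdots$. Write $G_{n+1}=\Phi_n(G_n)$, with $\Phi_n(u)=u+O(u^2)$. Then $\beta_1+\gamma_1\Phi_1=A+tB$, and
\[
\beta_{n+1}+\gamma_{n+1}\Phi_{n+1}(u)=\beta_n+\gamma_nu+\frac1{\Phi_n^{-1}(u)}-\frac1u,
\]
where $\Phi_n^{-1}$ is the compositional inverse. Let $\Lambda=\mf R[[1/t]]$. By induction on $n\ge1$, we have $\gamma_n\in r_2t+\Lambda$, so that the stripping never stops, and
\begin{equation}
\label{Contraction}
\Phi_n(u)-u\in t^{1-n}\Lambda[[u]],\qquad\beta_{n+1}-\beta_n,\ \gamma_{n+1}-\gamma_n\in t^{1-n}\Lambda .
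\end{equation}
So the limits $\beta=\lim\beta_n$, $\gamma=\lim\gamma_n$ and $y=\lim\Phi_n\circ\dots\circ\Phi_1$ exist in the $1/t$-adic topology. We have $y\in u+u^2\Lambda[[u]]$ and
\begin{equation}
\label{Limit}
1/u+A(u)+tB(u)=1/y+\beta+\gamma y .
\end{equation}

We claim that \emph{if $\beta$ and $\gamma$ are polynomials, then $y$ does not depend on $t$.} In this case $\beta=b+r_1t$ and $\gamma=c+r_2t$ for some constants $b,c$. Let $y_0$ be the value of $y$ at $1/t=0$. The coefficient of $t$ in \eqref{Limit} gives $B=r_1+r_2y_0$. Therefore
\[
\frac1u+A-b-cy_0-\frac1{y_0}=(y-y_0)\Bigl(\gamma-\frac1{yy_0}\Bigr).
\]
If $y-y_0$ had lowest term $f(t)u^d$, with $0\ne f\in t^{-1}\Lambda$, then the right side would have lowest term $-f(t)u^{d-2}$. But the left side does not depend on $t$. This proves the claim.

In case (b), the limits $\beta$ and $\gamma$ are polynomials, and $B(u)=r_1+r_2u$ exactly. So $y=y_0=u$ and $A=b+cu$. Thus $\Phi_n(u)=u$ for all $n\ge1$, and $\mu$ is free Meixner.

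For (a), suppose that $p(\gamma_n)\le n/2-1$ for all large $n$. Then $\gamma_{n+1}-\gamma_n$ has fewer than $n-1$ poles, so it vanishes by \eqref{Contraction}. Thus $\gamma_n=\gamma$ for large $n$, and $\gamma$ is a polynomial by \eqref{Hankel}. The poles of all the $\beta_n$ now lie in one finite set. By Lemma~\ref{Lemma:Local}(a), $\beta_n$ is a polynomial for large $n$, and by \eqref{Contraction} it equals $\beta$. So for some $N\ge2$ we have $G_N=G_{N+1}=\cdots$. By the claim, $G_1=W(G_N)$ for a series $W(u)=u+\cdots$ which does not depend on $t$.

On the other hand, $G_1$ is the image of $G_N$ under a M\"obius transformation whose matrix is polynomial in $z=1/G_N+\beta+\gamma G_N$, with determinant $\pm\gamma_1\cdots\gamma_{N-1}$. For all but finitely many $t\in\mf C$, this matrix is defined and invertible for every $z$. So $W$ is rational. Moreover, two distinct points $u,u'$ with $uu'=1/\gamma(t)$ give the same $z$, and hence $W(u)\ne W(u')$. Since $\gamma$ is not constant, the product $uu'$ takes only finitely many values as $u,u'$ range over distinct points of $\mf C\setminus\{0\}$ with $W(u)=W(u')$.

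If a generic fiber of $W$ contained three points $u,u',u''$, then $u^2=(uu')(uu'')/(u'u'')$ would take finitely many values, which is absurd. So $\deg W\le2$. If the degree is $2$, the two points of a fiber have constant product, so that $W(\infty)=W(0)=0$. In either case,
\[
1/W(u)=1/u+a_0+a_1u
\]
for some constants $a_0,a_1$. Hence $1/G_1=z-(\beta-a_0)-(\gamma-a_1)G_N$, and $G_2=G_N$. All Jacobi parameters of $\wt\mu_t$ are therefore polynomials, and \cite[Theorem~6]{AM} shows that the pair is two-state free Meixner.
\end{proof}

\end{document}
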